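\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\fl}{\mathrm{flat}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{assumption}{Assumption}
\newtheorem*{assumptionprime}{Assumption 3$'$}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{Shock fluctuations in TASEP and last passage\\ percolation without localization of maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

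\begin{document}
\maketitle
\sloppy

\begin{abstract}
Ferrari and Nejjar showed that at a shock created by deterministic initial data, the limiting distribution of a last passage time, or of a TASEP particle, is a product of two distribution functions. We give a short proof of their general theorem and of all three of its applications. The Harris and BK inequalities, together with an exchange of two paths at a common point, bound the dependence between two last passage times by a quantity that one-point limit theorems already control. No tail estimates and no localization of maximizers are needed. The GOE Tracy--Widom limits in the applications are derived from a single elementary determinant.
\end{abstract}

\section{Introduction}

In the totally asymmetric simple exclusion process (TASEP), each site of $\Z$ holds at most one particle. A particle steps to the right when its Poisson clock rings, provided that the target site is vacant. On large scales the density follows the Burgers equation, so it can have discontinuities, called shocks. For Bernoulli initial data, a shock inherits Gaussian fluctuations of order $t^{1/2}$ from the initial condition~\cite{FF94}.

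Ferrari and Nejjar~\cite{FN15} found out what happens for deterministic initial data. Particles near the shock fluctuate on the scale $t^{1/3}$, and their limit law is a product of two Tracy--Widom distribution functions. In the language of last passage percolation (LPP), one looks at the maximum of the passage times $L^+(E)$ and $L^-(E)$ from two starting sets to a common point $E$. The main result of~\cite{FN15}, Theorem~2.1 there, gives the product law under three assumptions. Most of that paper is devoted to checking them in three models.

The argument of~\cite{FN15} has two steps. By slow decorrelation~\cite{Fer08,CFP12}, $L^+(E)$ can be replaced by $L^+(E^+)$, where $E^+$ lies slightly before $E$ on a characteristic. Then the maximizers of $L^+(E^+)$ and $L^-(E)$ are confined to disjoint deterministic regions. This second step requires upper and lower tail estimates and a union bound, for each geometry separately.

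The simplest later treatment that we know is due to Nejjar~\cite[Section~2.5]{Nej18}. He obtains the lower bound from the FKG inequality, after which slow decorrelation reduces to superadditivity. We adopt both points. His upper bound, however, assumes that the two passage times agree with high probability with independent random variables, and these are again constructed by localizing the maximizers. The approach by backwards paths in TASEP, see e.g.~\cite{BF22}, also rests on localization. For soft shocks there is a different route, through a factorization of Fredholm determinants~\cite{QR18}.

In this paper the localization step is removed. For arbitrary independent weights and all $a,b\in\R$ we show that
\begin{equation}\label{eqIntro}
\begin{aligned}
0&\leq \Pb\big(L^+(E^+)\leq a,\ L^-(E)\leq b\big)-\Pb\big(L^+(E^+)\leq a\big)\,\Pb\big(L^-(E)\leq b\big)\\
&\leq \Pb\big(L^+(E)+L^-(E^+)>a+b\big).
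\end{aligned}
\end{equation}
Indeed, two paths of weights above $a$ and $b$ are either disjoint, and then the van den Berg--Kesten (BK) inequality applies, or they meet, and then their ends can be exchanged. At a shock the last probability in \eqref{eqIntro} is small for a first-order reason: $E^+$ lies on the side of the shock where $L^-$ loses against $L^+$. Thus independence follows from one-point limit theorems alone. The complete proof of the general theorem is the short Section~\ref{sectProof}.

Both ingredients of the upper bound are known. Basu, Busani and Ferrari~\cite{BBF22} use the BK inequality for non-intersecting maximizers in their bound on the covariance of the Airy$_1$ process; they control intersections by localization and a grid argument. The exchange of paths is the classical proof of the quadrangle inequality, and its connection with disjointness appears e.g.\ in~\cite{GZ22}. What we add is their combination in \eqref{eqIntro} and its use at a shock.

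The applications also need the one-point limit for a half-line in an environment with two rates. In~\cite{FN15} it is obtained by biorthogonalization and the asymptotic analysis of three kernels. We instead complete the half-line to a full line, choosing the rate of the added weights so that the model becomes the solvable one of~\cite{BR01,BZ17,FW20}. Monotonicity in that rate shows that the added half is irrelevant. A direct solution of the full-line model is included.

From the literature we take only Harris' inequality, Johansson's limit theorem, the determinantal formula for the GOE Tracy--Widom distribution, and the standard link between TASEP and LPP. No result proved in~\cite{FN15} is used. Its auxiliary deviation and no-crossing estimates are bypassed rather than reproved.

\subsubsection*{Outline}
Section~\ref{sectResults} contains the models and the statements. The general theorem is proved in Section~\ref{sectProof} and applied to the three models in Section~\ref{sectLPP}. The full-line model used there is solved in Section~\ref{sectKernel}.

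\section{Models and main results}\label{sectResults}

\subsection{Last passage percolation -- the general theorem}

Let $\omega_z$, $z\in\Z^2$, be independent real random variables. A path $\pi=(\pi(0),\ldots,\pi(n))$ always has steps $(1,0)$ or $(0,1)$, and its weight is $\omega(\pi)=\sum_{k=1}^n\omega_{\pi(k)}$. For $S\subset\Z^2$ and $z\in\Z^2$, the last passage time $L_{S\to z}$ is the supremum of $\omega(\pi)$ over the paths from $S$ to $z$. A path attaining it is a maximizer. Take
\[
\LL^+\subset\{(i,j): i\leq 0\leq j\},\qquad \LL^-\subset\{(i,j): j\leq 0\leq i\},\qquad E=(\lfloor\eta t\rfloor,\lfloor t\rfloor),
\]
with $\eta\geq0$, and put
\[
L^\pm(z)=L_{\LL^\pm\to z},\qquad L=\max\{L^+(E),L^-(E)\}.
\]
The weights, the starting sets and $\eta$ may depend on $t$. The following three assumptions are those of~\cite{FN15}.

\begin{assumption}\label{A1}
There are $\mu\in\R$ and distribution functions $G_1,G_2$ with
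\[
\lim_{t\to\infty}\Pb\big(L^+(E)\leq\mu t+st^{1/3}\big)=G_1(s),\qquad
\lim_{t\to\infty}\Pb\big(L^-(E)\leq\mu t+st^{1/3}\big)=G_2(s).
\]
\end{assumption}

\begin{assumption}\label{A2}
There are $\kappa,\mu_0\in\R$, $\nu\in(1/3,1)$ and a distribution function $G_0$ such that $E^+=(\lfloor\eta t-\kappa t^\nu\rfloor,\lfloor t-t^\nu\rfloor)$ satisfies
\begin{align*}
\lim_{t\to\infty}\Pb\big(L_{E^+\to E}\leq\mu_0t^\nu+st^{\nu/3}\big)&=G_0(s),\\
\lim_{t\to\infty}\Pb\big(L^+(E^+)\leq\mu t-\mu_0t^\nu+st^{1/3}\big)&=G_1(s).
\end{align*}
\end{assumption}

\begin{assumption}\label{A3}
For some $\theta\in(0,\nu)$, with probability tending to one, $L^+(E^+)$ and $L^-(E)$ have maximizers that avoid
\[
\mathcal{D}=\{(\lfloor\gamma\eta t\rfloor,\lfloor\gamma t\rfloor): 0\leq\gamma\leq1-t^{\theta-1}\}.
\]
\end{assumption}

The last assumption is the costly one to verify. It can be replaced by a condition on the law of a single passage time.

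\begin{assumptionprime}
As $t\to\infty$, $\ t^{-1/3}\big(L^-(E^+)-\mu t+\mu_0t^\nu\big)\to-\infty$ in probability.
\end{assumptionprime}

\begin{thm}\label{ThmMain}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold, together with Assumption~\ref{A3} or Assumption~3$'$. Then, for all $s_1,s_2\in\R$,\footnote{If the limits in the assumptions are required only at continuity points, the same proof gives \eqref{eqJoint} at continuity points of $G_1$ and $G_2$.}
\begin{equation}\label{eqJoint}
\lim_{t\to\infty}\Pb\big(L^+(E)\leq\mu t+s_1t^{1/3},\ L^-(E)\leq\mu t+s_2t^{1/3}\big)=G_1(s_1)G_2(s_2).
\end{equation}
In particular,
\begin{equation}\label{eqMain}
\lim_{t\to\infty}\Pb\big(L\leq\mu t+st^{1/3}\big)=G_1(s)G_2(s).
\end{equation}
\end{thm}

Formula \eqref{eqMain} under Assumptions~\ref{A1}--\ref{A3} is Theorem~2.1 of~\cite{FN15}.

\subsection{Application to three LPP models}\label{sectModels}

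Fix $\alpha\in(0,1]$. Let $\omega_{i,j}$ be exponential with rate $1$ for $j\geq1$ and with rate $\alpha$ for $j\leq0$. The points of the starting sets get weight zero, as the link with TASEP requires. We use the sets
\begin{align*}
\LL^+_\fl&=\{(-k,k):k\geq1\}, & \LL^+_\beta&=\{(-\lfloor\beta t\rfloor,k):k\geq1\},\\
\LL^-_\fl&=\{(k,-k):k\geq1\}, & \LL^-_\beta&=\{(k,-\lfloor\beta t\rfloor):k\geq1\}.
\end{align*}
One may add the origin and, as in~\cite{FN15}, the segments of the axes that join $\LL^\pm_\beta$ to the origin. This leaves $L$ unchanged, because a path leaving the added points enters a site that can also be reached from the original sets, and the weights are nonnegative.

Let $\eta=\eta_0+ut^{-2/3}$ with $u\in\R$. We write $F_1$ and $F_2$ for the GOE and GUE Tracy--Widom distribution functions. The next three statements are Corollaries~2.2--2.4 of~\cite{FN15}.

\begin{cor}[Two half-lines]\label{Cor1}
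Let $\alpha<1$, $\LL^\pm=\LL^\pm_\fl$ and $\eta_0=\frac{\alpha}{2-\alpha}$. Then \eqref{eqJoint} and \eqref{eqMain} hold with $\mu=\frac4{2-\alpha}$ and
\[
G_1(s)=F_1\Big(\frac{s-2u}{\sigma_1}\Big),\qquad G_2(s)=F_1\Big(\frac{s-2u/\alpha}{\sigma_2}\Big),
\]
where $\sigma_1=\frac{2^{2/3}}{(2-\alpha)^{1/3}}$ and $\sigma_2=\frac{2^{2/3}(2-2\alpha+\alpha^2)^{1/3}}{\alpha^{2/3}(2-\alpha)}$.
\end{cor}

\begin{cor}[A corner and a half-line]\label{Cor2}
Let $\alpha<1$, $\LL^+=\LL^+_\beta$, $\LL^-=\LL^-_\fl$ and $\eta_0=\frac{\alpha(3-2\alpha)}{2-\alpha}$. Let $\beta=\beta_0+bt^{-2/3}$ with $\beta_0=1-\eta_0$ and $b\in\R$. Then \eqref{eqJoint} and \eqref{eqMain} hold with $\mu=4$ and
\[
G_1(s)=F_2\Big(\frac{s-2(u+b)}{\sigma_1}\Big),\qquad G_2(s)=F_1\Big(\frac{s-2u/\alpha}{\sigma_2}\Big),
\]
where $\sigma_1=2^{4/3}$ and $\sigma_2=\frac{2^{2/3}(6-10\alpha+6\alpha^2-\alpha^3)^{1/3}}{\alpha^{2/3}(2-\alpha)}$.
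\end{cor}

\begin{cor}[Two corners]\label{Cor3}
Let $\alpha=1$, $\eta_0=1$ and $\LL^\pm=\LL^\pm_\beta$ with $\beta=\beta_0>0$ fixed. Then \eqref{eqJoint} and \eqref{eqMain} hold with $\mu=(1+\sqrt{1+\beta})^2$ and
\[
G_1(s)=F_2\Big(\frac{s-u(1+1/\sqrt{1+\beta})}{\sigma_1}\Big),\qquad G_2(s)=F_2\Big(\frac{s-u(1+\sqrt{1+\beta})}{\sigma_2}\Big),
\]
where $\sigma_1=\sigma_2=(1+\sqrt{1+\beta})^{4/3}(1+\beta)^{-1/6}$.
\end{cor}

\subsection{Application to TASEP}

Label the particles from right to left and let $x_n(\ell)$ be the position of particle $n$ at time $\ell$. Its jump rate is $1$ if $n\geq1$ and $\alpha$ if $n\leq0$. The times at which particle $j$ reaches site $i-j$ obey the same recursion as the last passage times to $(i,j)$. This gives the standard identity
\begin{equation}\label{eqLink}
\Pb\big(x_n(\ell)\geq m-n\big)=\Pb\big(L_{S\to(m,n)}\leq\ell\big),\qquad S=\{(k+x_k(0),k)\}_k,
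\end{equation}
with the weights of Section~\ref{sectModels}. It leads to Corollaries~2.5--2.7 of~\cite{FN15}, which we state together.

\begin{cor}[The three shocks]\label{CorTASEP}
For all $\xi,s\in\R$,
\[
\lim_{\ell\to\infty}\Pb\big(x_{\lfloor\lambda\ell+\xi\ell^{1/3}\rfloor}(\ell)\geq v\ell-s\ell^{1/3}\big)
=F^+\Big(\frac{s-\xi/\rho_1}{\tilde\sigma_1}\Big)F^-\Big(\frac{s-\xi/\rho_2}{\tilde\sigma_2}\Big)
\]
in each of the following cases.
\begin{itemize}
\item[(a)] $\alpha<1$ and $x_n(0)=-2n$ for $n\in\Z$. Here $F^+=F^-=F_1$, $\lambda=\frac{2-\alpha}4$, $v=-\frac{1-\alpha}2$, and
\[
\rho_1=\tfrac12,\quad\rho_2=\tfrac{2-\alpha}2,\quad\tilde\sigma_1=\tfrac12,\quad\tilde\sigma_2=\tfrac{\alpha^{1/3}(2-2\alpha+\alpha^2)^{1/3}}{2(2-\alpha)^{2/3}}.
\]
\item[(b)] $\alpha<1$, $x_n(0)=\lfloor v\ell\rfloor-n$ for $n\geq1$ and $x_n(0)=-2n$ for $n\leq0$. Here $F^+=F_2$, $F^-=F_1$, $\lambda=\frac14$, $v=-\frac{(1-\alpha)^2}{2(2-\alpha)}$, and
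\[
\rho_1=\tfrac12,\quad\rho_2=\tfrac{2-\alpha}2,\quad\tilde\sigma_1=2^{-1/3},\quad\tilde\sigma_2=\tfrac{\alpha^{1/3}(6-10\alpha+6\alpha^2-\alpha^3)^{1/3}}{2(2-\alpha)}.
\]
\item[(c)] $\alpha=1$, $r\in(0,1)$, $x_n(0)=-n-\lfloor r\ell\rfloor$ for $n\geq1$ and $x_n(0)=-n$ for $-\lfloor r\ell\rfloor\leq n\leq0$. Here $F^+=F^-=F_2$, $\lambda=\frac{(1-r)^2}4$, $v=0$, and
\[
\rho_1=\tfrac{1-r}2,\quad\rho_2=\tfrac{1+r}2,\quad\tilde\sigma_1=\tfrac{(1+r)^{2/3}}{2^{1/3}(1-r)^{1/3}},\quad\tilde\sigma_2=\tfrac{(1-r)^{2/3}}{2^{1/3}(1+r)^{1/3}}.
\]
\end{itemize}
\end{cor}

\section{Proof of Theorem~\ref{ThmMain}}\label{sectProof}

Fix points $z,z'$ and numbers $a,b$. A \emph{heavy pair} consists of a path from $\LL^+$ to $z$ of weight greater than $a$ and a path from $\LL^-$ to $z'$ of weight greater than $b$. Let $\mathcal{N}$ be the event that heavy pairs exist, but in each of them the two paths share a vertex.

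\begin{lem}\label{lemKey}
We have
\begin{align*}
0&\leq\Pb\big(L^+(z)\leq a,\ L^-(z')\leq b\big)-\Pb\big(L^+(z)\leq a\big)\,\Pb\big(L^-(z')\leq b\big)\\
&\leq\Pb(\mathcal{N})\leq\Pb\big(L^+(z')+L^-(z)>a+b\big).
\end{align*}
\end{lem}

\begin{proof}
Let $A=\{L^+(z)>a\}$ and $B=\{L^-(z')>b\}$. The difference in the first line equals $\Pb(A\cap B)-\Pb(A)\Pb(B)$. It is nonnegative by Harris' inequality~\cite{Har60}, which says that increasing events of independent variables are positively correlated.

Let $A\circ B$ be the event that some heavy pair consists of disjoint paths. Then $A\cap B=(A\circ B)\cup\mathcal{N}$, and $\Pb(A\circ B)\leq\Pb(A)\Pb(B)$ by the BK inequality (see Remark~\ref{remBK}). This is the second inequality.

On $\mathcal{N}$, take a heavy pair and exchange the parts of its paths after a common vertex. The result is a path from $\LL^+$ to $z'$ and a path from $\LL^-$ to $z$. Their total weight is unchanged, so it exceeds $a+b$.
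\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $P_t$ be the probability in \eqref{eqJoint}. Lemma~\ref{lemKey} with $z=z'=E$ and Assumption~\ref{A1} give $\liminf P_t\geq G_1(s_1)G_2(s_2)$.

For the upper bound fix $\e>0$ and take
\[
z=E^+,\quad z'=E,\quad a=\mu t-\mu_0t^\nu+(s_1+\e)t^{1/3},\quad b=\mu t+s_2t^{1/3}.
\]
Concatenating paths shows that $L^+(E)\geq L^+(E^+)+L_{E^+\to E}$. By Assumption~\ref{A2} and $\nu<1$, we have $L_{E^+\to E}\geq\mu_0t^\nu-\e t^{1/3}$ with probability tending to one. Hence, by Lemma~\ref{lemKey},
\[
P_t\leq\Pb\big(L^+(E^+)\leq a,\ L^-(E)\leq b\big)+o(1)\leq G_1(s_1+\e)G_2(s_2)+\Pb(\mathcal{N})+o(1).
\]
Since $G_1$ is right-continuous, it remains to show that $\Pb(\mathcal{N})\to0$.

\emph{Under Assumption~3$'$.} The quantity $t^{-1/3}\big(L^+(E)+L^-(E^+)-a-b\big)$ equals
\[
\frac{L^+(E)-\mu t}{t^{1/3}}+\frac{L^-(E^+)-\mu t+\mu_0t^\nu}{t^{1/3}}-(s_1+s_2+\e).
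\]
The first term is tight and the second tends to $-\infty$ in probability. So the last bound in Lemma~\ref{lemKey} tends to zero.

\emph{Under Assumption~\ref{A3}.} The set $\mathcal{D}$ is a chain with steps $(1,0)$, $(0,1)$ or $(1,1)$, going from the origin to the row $\lfloor t-t^\theta\rfloor$. A path cannot change sides of such a chain without visiting it. Thus, in the rows $0,\ldots,\lfloor t-t^\theta\rfloor$, a path avoiding $\mathcal{D}$ stays to the left of $\mathcal{D}$ if it starts in $\LL^+$, and to the right if it starts in $\LL^-$. As $\theta<\nu$, these rows contain every path from $\LL^+$ to $E^+$. The maximizers in Assumption~\ref{A3} are therefore disjoint. This excludes $\mathcal{N}$, on which they would form a heavy pair.
\end{proof}

\begin{rem}\label{remBK}
The BK inequality is due to~\cite{BK85}; see~\cite{AGH18} for real variables. In our case the usual proof takes a few lines. By monotone convergence we may allow only finitely many paths, with vertices $z_1,\ldots,z_K$. Let $\omega'$ be an independent copy of $\omega$. Define $C_k$ like $A\circ B$, but let the second path use $\omega'$ at $z_1,\ldots,z_k$. Fix all variables except $\omega_{z_k}$ and $\omega'_{z_k}$. Since $z_k$ lies on at most one of two disjoint paths, there are increasing sets $I,J\subset\R$ with
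\[
C_{k-1}=\{\omega_{z_k}\in I\cup J\},\qquad C_k=\{\omega_{z_k}\in I\}\cup\{\omega'_{z_k}\in J\}.
\]
One of $I,J$ contains the other, so $\Pb(C_{k-1})\leq\Pb(C_k)$. Hence $\Pb(A\circ B)=\Pb(C_0)\leq\Pb(C_K)\leq\Pb(A)\Pb(B)$.
\end{rem}

\section{Results on the three LPP models}\label{sectLPP}

We first give the one-point limits and then deduce Assumptions~\ref{A1}, \ref{A2} and~3$'$ from them. Convergence in distribution is denoted by $\Rightarrow$.

\subsection{Point-to-point LPP}

Put $H(m,n)=(\sqrt m+\sqrt n)^2$ and $\Sigma(m,n)=(\sqrt m+\sqrt n)^{4/3}(mn)^{-1/6}$. The following is Johansson's theorem~\cite[Theorem~1.6]{Jo00}. For a varying ratio $m/n$, see~\cite[Theorem~1.1 and Proposition~6.1]{BBP05}.

\begin{prop}[Convergence to $F_2$]\label{propF2}
Let $R(m,n)$ be the last passage time across an $m\times n$ rectangle of independent exponential weights of rate $1$. If $m,n\to\infty$ and $m/n$ has a limit in $(0,\infty)$, then $(R(m,n)-H(m,n))/\Sigma(m,n)\Rightarrow F_2$.
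\end{prop}

Omitting the first weight, or changing the sides by $\Or(1)$, does not affect this statement.

\subsection{Half-line-to-point LPP}

Given $a_1,\ldots,a_N>0$, let $\zeta_{k,l}$, $1\leq l\leq k\leq N$, be independent exponential variables with rates $a_k+a_l$. Define line-to-point passage times by
\begin{equation}\label{eqX}
X_{k,l}=\zeta_{k,l}+\max\{X_{k-1,l},X_{k,l+1}\}\quad(l\leq k),\qquad X_{k,l}=0\quad(l>k).
\end{equation}
The next statement is proved in Section~\ref{sectKernel}.

\begin{prop}[Full line: convergence to $F_1$]\label{propLine}
Let the $a_k$, which may depend on $N$, lie in a fixed compact subset of $(0,\infty)$. Then, as $N\to\infty$,
\[
\frac{X_{N,1}-\sum_k a_k^{-1}}{\big(\frac14\sum_ka_k^{-3}\big)^{1/3}}\Rightarrow F_1.
\]
\end{prop}

For $p\in(0,1)$ put
\[
h_p(m,n)=\frac mp+\frac n{1-p},\qquad\varsigma_p(m,n)=\Big(\frac m{4p^3}+\frac n{4(1-p)^3}\Big)^{1/3}.
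\]

\begin{prop}[Half-lines: convergence to $F_1$]\label{propHalf}
Take the weights of Section~\ref{sectModels}, and let $m,n\to\infty$ with $m/n\to\eta_0\in(0,\infty)$. Then
\[
\frac{L_{S\to(m,n)}-h_p(m,n)}{\varsigma_p(m,n)}\Rightarrow F_1
\]
in the following two cases:
\begin{itemize}
\item[(a)] $S=\LL^-_\fl$, $p=\alpha/2$ and $\eta_0>\alpha^2/(2-\alpha)^2$;
\item[(b)] $S=\LL^+_\fl$, $p=1/2$ and $\eta_0<1$.
\end{itemize}
\end{prop}

\begin{proof}
Paths from $\LL^+_\fl$ meet only weights of rate $1$. So (b) is the reflection of (a) with $\alpha=1$, and it suffices to prove (a).

For $p\in(0,1)$, place independent exponential weights on $\{i+j\geq1\}$ with rates
\[
1\ \text{ if }i,j\geq1,\qquad 2p\ \text{ if }j\leq0,\qquad 2(1-p)\ \text{ if }i\leq0.
\]
Let $T^\pm_p$ be the passage time from $\LL^\pm_\fl$ to $(m,n)$ in this environment, and let $T_p=\max\{T_p^+,T_p^-\}$. In the coordinates $(k,l)=(i+n,n+1-j)$ we have $T_p=X_{m+n,1}$, with $a_1=\dots=a_n=1-p$ and $a_{n+1}=\dots=a_{n+m}=p$. By Proposition~\ref{propLine},
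\begin{equation}\label{eqTp}
\frac{T_p-h_p(m,n)}{\varsigma_p(m,n)}\Rightarrow F_1,\qquad\text{and so}\quad\frac{T_p}n\to h_p(\eta_0,1)\ \text{ in probability}.
\end{equation}

Now take $p=\alpha/2$. Paths from $\LL^-_\fl$ stay in $\{i\geq1\}$, so $T^-_p$ has the law of the passage time in (a). The hypothesis $\eta_0>p^2/(1-p)^2$ says that $\partial_ph_p(\eta_0,1)<0$. Choose $p'\in(p,1)$ with $h_{p'}(\eta_0,1)<h_p(\eta_0,1)$. The variable $T_p^+$ involves only the rates $1$ and $2(1-p)$, so it is stochastically dominated by $T^+_{p'}\leq T_{p'}$. Applying \eqref{eqTp} to $p$ and to $p'$, we get $\Pb(T_p^+<T_p)\to1$. Hence $\Pb(T_p^-=T_p)\to1$, and \eqref{eqTp} gives the claim.
\end{proof}

\subsection{Verification of Assumptions~\ref{A1}, \ref{A2} and 3$'$}

To each starting set we attach a centering, a scale and a limit law:
\[
\begin{array}{c|ccc}
 & h(i,j) & \varsigma(i,j) & F\\ \hline
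\LL^+_\fl & h_{1/2}(i,j) & \varsigma_{1/2}(i,j) & F_1\\
\LL^-_\fl & h_{\alpha/2}(i,j) & \varsigma_{\alpha/2}(i,j) & F_1\\
\LL^+_\beta & H(i+\beta t,j) & \Sigma(i+\beta t,j) & F_2\\
\LL^-_\beta\ (\alpha=1) & H(i,j+\beta t) & \Sigma(i,j+\beta t) & F_2
\end{array}
\]
In a given model, $h^\pm,\varsigma^\pm,F^\pm$ denote the entries for $\LL^\pm$. With TASEP in mind, we allow slightly more freedom in the parameters.

\begin{prop}\label{propVerify}
Consider the model of Corollary~\ref{Cor1}, \ref{Cor2} or~\ref{Cor3}, with $\eta=\eta_0+(u+o(1))t^{-2/3}$ and $\beta=\beta_0+(b+o(1))t^{-2/3}$, and with $\mu$ evaluated at $\beta_0$. In either of $\LL^\pm_\beta$, the integer $\lfloor\beta t\rfloor$ may be changed by $\Or(1)$. Then Assumptions~\ref{A1}, \ref{A2} and~3$'$ hold, and for $\tau=\mu t+(s+o(1))t^{1/3}$,
\begin{equation}\label{eqProduct}
\Pb(L\leq\tau)=F^+\Big(\frac{\tau-h^+(E)}{\varsigma^+(E)}\Big)F^-\Big(\frac{\tau-h^-(E)}{\varsigma^-(E)}\Big)+o(1).
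\end{equation}
\end{prop}

\begin{proof}
In the first two models $\frac{\alpha^2}{(2-\alpha)^2}<\frac{\alpha}{2-\alpha}\leq\eta_0<1$. So in all three, Propositions~\ref{propF2} and~\ref{propHalf} give
\begin{equation}\label{eqOnePoint}
\frac{L^\pm(z)-h^\pm(z)}{\varsigma^\pm(z)}\Rightarrow F^\pm\qquad\text{whenever }z/t\to(\eta_0,1).
\end{equation}
For such $z$, substitution in the table shows that $h^\pm(z)/t\to\mu$, $\varsigma^+(z)/t^{1/3}\to\sigma_1$ and $\varsigma^-(z)/t^{1/3}\to\sigma_2$. The gradient of $h^\pm$ at $(\eta_0t,t)$, for $\beta=\beta_0$, is $\big(\frac1{p_\pm},\frac1{1-p_\pm}\big)$, where
\[
p_+=\tfrac12,\ \ p_-=\tfrac\alpha2\ \ \text{(first two models)},\qquad
p_-=1-p_+=\tfrac1{1+\sqrt{1+\beta_0}}\ \ \text{(third model)}.
\]
In every case $p_+\neq p_-$; this is the presence of a shock. By Taylor expansion $t^{-1/3}(h^\pm(E)-\mu t)$ converges, so \eqref{eqOnePoint} at $z=E$ gives Assumption~\ref{A1}.

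Choose $\nu=1/2$ and $\kappa=p_+^2/(1-p_+)^2$. The function $p\mapsto h_p(\kappa,1)$ has its unique minimum at $p_+$, with value $\mu_0:=(1+\sqrt\kappa)^2$. Thus $h_{p_-}(\kappa,1)=\mu_0+\delta$ for some $\delta>0$. Since $E-E^+=t^{1/2}(\kappa,1)+\Or(1)$ and the second derivatives of $h^\pm$ are $\Or(1/t)$,
\begin{align*}
h^+(E^+)&=h^+(E)-\mu_0t^{1/2}+\Or(1),\\
h^-(E^+)&=h^-(E)-\mu_0t^{1/2}-\delta t^{1/2}+\Or(1).
\end{align*}
Apply \eqref{eqOnePoint} at $z=E^+$. The first expansion gives the second limit in Assumption~\ref{A2}. The second expansion gives Assumption~3$'$, because $\delta t^{1/2}\gg t^{1/3}$. The first limit in Assumption~\ref{A2} is Proposition~\ref{propF2} for the rectangle with corners $E^+$ and $E$.

Finally, \eqref{eqProduct} follows from Theorem~\ref{ThmMain} and the continuity of $F^\pm$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{Cor1}--\ref{Cor3}]
By Proposition~\ref{propVerify}, Theorem~\ref{ThmMain} applies. We have $h^\pm(E)=\mu t+(u/p_\pm+o(1))t^{1/3}$, except that $u+b$ replaces $u$ for $h^+$ in Corollary~\ref{Cor2}. Together with \eqref{eqOnePoint}, this identifies $G_1$ and $G_2$.
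\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorTASEP}]
Use \eqref{eqLink} with $n=\lfloor\lambda\ell+\xi\ell^{1/3}\rfloor$ and $m=n+\lceil v\ell-s\ell^{1/3}\rceil$. In the three cases, $L_{S\to(m,n)}$ is the passage time $L$ of the three models of Proposition~\ref{propVerify}, with
\[
t=n,\qquad E=(m,n),\qquad\eta_0=1+v/\lambda,\qquad\mu=1/\lambda.
\]
In (b) we have $\beta_0=-v/\lambda$. In (c) the two rectangles have sizes $(m+\lfloor r\ell\rfloor)\times n$ and $m\times(n+\lfloor r\ell\rfloor+1)$, so $\beta_0=r/\lambda$ and $p_\pm=(1\pm r)/2$. Expanding $h^\pm$ around $((\lambda+v)\ell,\lambda\ell)$, we find
\[
\ell-h^\pm(E)=\frac1{p_\pm}\Big(s-\frac\xi{1-p_\pm}+o(1)\Big)\ell^{1/3}.
\]
So \eqref{eqProduct} with $\tau=\ell$ gives the claim, with $\rho_1=1-p_+$, $\rho_2=1-p_-$, $\tilde\sigma_1=p_+\lambda^{1/3}\sigma_1$ and $\tilde\sigma_2=p_-\lambda^{1/3}\sigma_2$. These are the stated values.
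\end{proof}

\section{Derivation of the kernel for line-to-point LPP}\label{sectKernel}

It remains to prove Proposition~\ref{propLine}. The solvability of the model \eqref{eqX} is not new and goes back to Baik and Rains~\cite{BR01}. FitzGerald and Warren~\cite{FW20} found a determinantal density for a row of passage times, and Lemma~\ref{lemDet} is a version for distribution functions. Bisi and Zygouras~\cite{BZ17} obtained a Fredholm determinant and, for equal $a_k$, the asymptotics of the integral \eqref{eqKernel}; see also~\cite{Rah26} for related formulas. The derivation below uses only \eqref{eqX}.

Suppose first that the $a_k$ are distinct. For $1\leq i,j\leq k$ let
\[
P^k_j(z)=\prod_{l=j+1}^k(z-a_l),\qquad
\varphi^k_{i,j}(y)=e^{(a_i-a_j)y}P^k_j(a_i)-e^{(-a_i-a_j)y}P^k_j(-a_i).
\]
The matrix $[P^k_j(a_i)]$ is triangular, with determinant $\Delta_k=\prod_{j<l\leq k}(a_j-a_l)$. Put $\Phi_0=1$ and
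\[
\Phi_k(x_1,\ldots,x_k)=\Delta_k^{-1}\det\big[\varphi^k_{i,j}(x_j)\big]_{i,j=1}^k.
\]

\begin{lem}\label{lemDet}
On $W_k=\{x_1\geq\dots\geq x_k\geq0\}$ we have $\Pb(X_{k,j}\leq x_j\text{ for all }j\leq k)=\Phi_k(x)$.
\end{lem}

\begin{proof}
Write $r_j=a_j+a_k$ and $\partial_j=\partial/\partial x_j$. The function $\Phi_k$ has three properties.
\begin{itemize}
\item[(i)] $\Phi_k=0$ if $x_k=0$, since the last column vanishes.
\item[(ii)] $\partial_{j+1}\Phi_k=0$ if $x_{j+1}=x_j$. Indeed, $(\varphi^k_{i,j+1})'(y)=e^{(a_j-a_{j+1})y}\varphi^k_{i,j}(y)$, so two columns are proportional.
\item[(iii)] $\prod_{j=1}^k(1+\partial_j/r_j)\,\Phi_k=\Phi_{k-1}(x_1,\ldots,x_{k-1})$. Indeed, for $j<k$ the operator $1+\partial_j/r_j$ turns $\varphi^k_{i,j}$ into $r_j^{-1}(a_i^2-a_k^2)\varphi^{k-1}_{i,j}$ if $i<k$, and into $0$ if $i=k$. The operator $1+\partial_k/r_k$ turns $\varphi^k_{k,k}$ into $1$. Now expand along the last row and use $\prod_{i<k}(a_i^2-a_k^2)/r_i=\Delta_k/\Delta_{k-1}$.
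\end{itemize}
We use induction on $k$. For $0\leq j\leq k$ set $\Psi_j=\prod_{l\leq j}(1+\partial_l/r_l)\Phi_k$ and
\[
Q_j(x)=\Pb\big(X_{k-1,l}\leq x_l\text{ for }l\leq j,\ \ X_{k,l}\leq x_l\text{ for }j<l\leq k\big).
\]
By (iii) and the induction hypothesis, $Q_k=\Psi_k$ on $W_k$. We show that $Q_j=\Psi_j$ on $W_k$ implies $Q_{j-1}=\Psi_{j-1}$ on $W_k$. The lemma is then the identity $Q_0=\Psi_0$.

For $x\in W_k$ and $0\leq y\leq x_j$ let
\[
x(y)=(x_1,\ldots,x_{j-1},\,y,\,y\wedge x_{j+1},\ldots,y\wedge x_k)\in W_k.
\]
Condition on $\zeta_{k,j}=x_j-y$ in \eqref{eqX}. As $X_{k,j+1}\geq\dots\geq X_{k,k}$, this gives
\begin{equation}\label{eqStep}
Q_{j-1}(x)=\int_0^{x_j}r_je^{-r_j(x_j-y)}Q_j(x(y))\,\dx y.
\end{equation}
The function $\psi(y)=\Psi_{j-1}(x(y))$ is continuous and piecewise smooth. Since $\Psi_{j-1}$ involves derivatives in $x_1,\ldots,x_{j-1}$ only, it inherits (i), and it inherits (ii) for the pairs $(x_{l-1},x_l)$ with $l>j$. Hence $\psi(0)=0$. Moreover, a coordinate $l>j$ of $x(y)$ moves with $y$ only while it equals coordinate $l-1$, so it does not contribute to $\psi'$. Therefore
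\[
\psi(y)+\psi'(y)/r_j=\Psi_j(x(y))=Q_j(x(y)).
\]
The integral in \eqref{eqStep} thus equals $\psi(x_j)=\Psi_{j-1}(x)$.
\end{proof}

\begin{cor}\label{corKernel}
For all $a_1,\ldots,a_N>0$ and $\tau>0$, we have $\Pb(X_{N,1}\leq\tau)=\det(1-K)_{L^2(\tau,\infty)}$, where
\begin{equation}\label{eqKernel}
K(x,y)=\frac1{2\pi\I}\oint e^{-z(x+y)}\prod_{k=1}^N\frac{a_k+z}{a_k-z}\,\dx z
\end{equation}
and the contour goes clockwise around the $a_k$ in the half-plane $\Re z>0$.
\end{cor}

\begin{proof}
Let the $a_k$ be distinct. Since $X_{N,1}$ is the largest of the $X_{N,j}$, Lemma~\ref{lemDet} at $x=(\tau,\ldots,\tau)$ gives
\[
\Pb(X_{N,1}\leq\tau)=\frac{\det[P^N_j(a_i)-e^{-2a_i\tau}P^N_j(-a_i)]}{\det[P^N_j(a_i)]}.
\]
This ratio is the same for every basis of the polynomials of degree less than $N$. For the Lagrange basis at $a_1,\ldots,a_N$ it reads
\[
\det\Big[\delta_{i,j}-\frac{b_i\,e^{-2a_i\tau}}{d_j\,(a_i+a_j)}\Big]
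=\det\Big[\delta_{i,j}-\frac{b_i}{d_i}\int_\tau^\infty e^{-(a_i+a_j)x}\,\dx x\Big],
\]
where $b_i=\prod_l(a_l+a_i)$ and $d_i=\prod_{l\neq i}(a_l-a_i)$. The two matrices are conjugate by the diagonal matrix with entries $e^{a_i\tau}/d_i$. The right side is the Fredholm determinant of the finite-rank kernel $\sum_i(b_i/d_i)e^{-a_i(x+y)}$, which equals \eqref{eqKernel} by the residue theorem.

The general case follows by continuity in the $a_k$. For the probability, write $\zeta_{k,l}$ as a standard exponential variable divided by $a_k+a_l$, and note that $X_{N,1}$ has no atoms. For the determinant, a fixed contour gives $|K(x,y)|\leq Ce^{-c(x+y)}$ locally uniformly in the $a_k$, so Hadamard's bound dominates the Fredholm series.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propLine}]
Let $h=\sum_ka_k^{-1}$ and $\sigma=(2\sum_ka_k^{-3})^{1/3}$, which are of order $N$ and $N^{1/3}$. We must show that $\Pb(X_{N,1}\leq h+\sigma s)\to F_1(2s)$. By~\cite{FS05}, $F_1(2s)=\det(1-\mathcal{A})_{L^2(s,\infty)}$ with $\mathcal{A}(x,y)=\Ai(x+y)$.

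Put $M=2|s|$ and $g(z)=\log\frac{1+z}{1-z}-2z$. For $x,y\geq s$ and large $N$, the substitution $z=w/\sigma$ gives $\sigma K(h+\sigma x,h+\sigma y)=A_N(x+y)$, where
\[
A_N(\xi)=\frac1{2\pi\I}\int_\Gamma e^{f_N(w)-\xi w}\,\dx w,\qquad f_N(w)=\sum_{k=1}^Ng\Big(\frac w{\sigma a_k}\Big).
\]
Here the contour has been opened to $\Gamma=\{\Re w=\max(1,|\Im w|)\}$, oriented upwards. This is allowed because the poles $\sigma a_k$ lie to the right of $\Gamma$, the product in \eqref{eqKernel} is bounded at infinity, and $2h+\sigma(x+y)>0$.

Since $g(z)=\frac23z^3+\Or(z^5)$, we have $f_N(w)\to w^3/3$ uniformly on bounded sets. On the rays $z=\varrho e^{\pm\I\pi/4}$, the formula $g'(z)=2z^2/(1-z^2)$ gives
\[
\frac{\dx}{\dx\varrho}\Re g(\varrho e^{\pm\I\pi/4})=-\sqrt2\,\frac{\varrho^2(1+\varrho^2)}{1+\varrho^4}\leq-\min(\varrho^2,1),
\]
so $\Re g(z)\leq-\frac13\min(|z|^3,|z|)$ there. Hence $\Re f_N(w)\leq-c\min(|w|^3,N^{2/3}|w|)$ on the two rays of $\Gamma$, with $c>0$ independent of $N$. It follows that $|e^{f_N(w)}|\leq Ce^{-(M+1)|w|}$ on all of $\Gamma$, uniformly for large $N$. Also $|e^{-\xi w}|\leq e^{-\xi}e^{M|w|}$ for $\xi\geq-M$, because $\Re w\geq1$. By dominated convergence, for $\xi\geq-M$,
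\[
|A_N(\xi)|\leq C'e^{-\xi}\qquad\text{and}\qquad A_N(\xi)\to\frac1{2\pi\I}\int_\Gamma e^{w^3/3-\xi w}\,\dx w=\Ai(\xi).
\]
Hadamard's bound now lets us take the limit term by term in the Fredholm series of Corollary~\ref{corKernel}, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH18}
R.~Arratia, S.~Garibaldi, and A.W. Hales, \emph{The van den Berg--Kesten--Reimer operator and inequality for infinite spaces}, Bernoulli \textbf{24} (2018), 433--448.

\bibitem{BBP05}
J.~Baik, G.~Ben Arous, and S.~P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. \textbf{33} (2005), 1643--1697.

\bibitem{BR01}
J.~Baik and E.M. Rains, \emph{Algebraic aspects of increasing subsequences}, Duke Math. J. \textbf{109} (2001), 1--65.

\bibitem{BBF22}
R.~Basu, O.~Busani, and P.L. Ferrari, \emph{On the exponent governing the correlation decay of the Airy$_1$ process}, arXiv:2206.08571 (2022).

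\bibitem{BK85}
J.~van den Berg and H.~Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

\bibitem{BZ17}
E.~Bisi and N.~Zygouras, \emph{GOE and Airy$_{2\to1}$ marginal distribution via symplectic Schur functions}, arXiv:1711.05120 (2017).

\bibitem{BF22}
A.~Bufetov and P.L. Ferrari, \emph{Shock fluctuations in TASEP under a variety of time scalings}, arXiv:2003.12414 (2020).

\bibitem{CFP12}
I.~Corwin, P.L. Ferrari, and S.~P\'ech\'e, \emph{Universality of slow decorrelation in KPZ growth}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{48} (2012), 134--150.

\bibitem{FF94}
P.A. Ferrari and L.~Fontes, \emph{Shock fluctuations in the asymmetric simple exclusion process}, Probab. Theory Relat. Fields \textbf{99} (1994), 305--319.

\bibitem{Fer08}
P.L. Ferrari, \emph{Slow decorrelations in KPZ growth}, J. Stat. Mech. (2008), P07022.

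\bibitem{FN15}
P.L. Ferrari and P.~Nejjar, \emph{Anomalous shock fluctuations in TASEP and last passage percolation models}, Probab. Theory Relat. Fields \textbf{161} (2015), 61--109; arXiv:1306.3336.

\bibitem{FS05}
P.L. Ferrari and H.~Spohn, \emph{A determinantal formula for the GOE Tracy-Widom distribution}, J. Phys. A \textbf{38} (2005), L557--L561.

\bibitem{FW20}
W.~FitzGerald and J.~Warren, \emph{Point-to-line last passage percolation and the invariant measure of a system of reflecting Brownian motions}, arXiv:1904.03253 (2019).

\bibitem{GZ22}
S.~Ganguly and L.~Zhang, \emph{Fractal geometry of the space-time difference profile in the directed landscape via construction of geodesic local times}, arXiv:2204.01674 (2022).

\bibitem{Har60}
T.E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

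\bibitem{Jo00}
K.~Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. \textbf{209} (2000), 437--476.

\bibitem{Nej18}
P.~Nejjar, \emph{Transition to shocks in TASEP and decoupling of last passage times}, arXiv:1705.08836 (2017).

\bibitem{QR18}
J.~Quastel and M.~Rahman, \emph{TASEP fluctuations with soft-shock initial data}, arXiv:1801.06143 (2018).

\bibitem{Rah26}
M.~Rahman, \emph{The extreme statistics of some noncolliding Brownian processes}, arXiv:2604.03206 (2026).

\end{thebibliography}

\end{document}
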